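\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\allowdisplaybreaks
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ii}{\mathrm i}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Three-dimensional trans-Sasakian $\eta$-Einstein manifolds\\ without completeness assumptions}
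\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsuno classified the simply connected three-dimensional proper trans-Sasakian $\eta$-Einstein manifolds whose characteristic vector field is complete.
We remove both the completeness and the simple connectedness.
Outside a closed curve made of singular orbits, a cyclic cover of the manifold embeds canonically in an explicit model over its orbit space, and we give the normal forms along the singular orbits.
We then find a necessary and sufficient condition for geodesic completeness.
Finally, we show that a complete proper example with scalar curvature at least $-G(r)^2$ at large distance $r$, for a given nondecreasing $G>0$, exists if and only if $1/G$ is integrable.
\end{abstract}

\noindent\textbf{Keywords.} Trans-Sasakian manifold; $\eta$-Einstein metric; shear-free geodesic congruence; geodesic completeness; volume growth.

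\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 53C25; Secondary 53C21, 53C24.

\tableofcontents

\section{Introduction}
Trans-Sasakian structures \cite{Oubina} form a class of almost contact metric (ACM) structures containing the Sasakian and the Kenmotsu ones.
In dimension three they are exactly the normal ACM structures, whose Ricci tensor was computed by Olszak \cite{Olszak}.
A structure of type $(\alpha,\beta)$ is called \emph{proper} if $\alpha\beta\not\equiv0$.

Matsuno \cite{M1} proved that a compact three-dimensional trans-Sasakian $\eta$-Einstein manifold is never proper.
In \cite[Theorem~3.15]{M2} he proved that a simply connected noncompact proper one, \emph{with complete characteristic vector field $\xi$}, belongs to one of three explicit families on $\D\times\R$, where $\D$ is the unit disk.
The family is selected by the sign of the constant $K=\Ric(\xi,\xi)$.

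Two questions remain.
The first is what happens when $\xi$ is not complete.
Completeness is used in \cite{M2} to restrict the values of $\nabla\xi$, to construct the orbit space, and to identify that space with $\D$.
On the other hand, these structures arise from Rarita--Schwinger fields on manifolds that need not be complete \cite{M3}.
The second question is which of the metrics are geodesically complete, and how they behave at infinity.
A sufficient condition for completeness is given in \cite[Proposition~A.1]{M2}.
This paper treats both questions.

Some earlier work outside contact geometry is close to ours.
The metrics in question are semi-symmetric if $K=0$ and pseudo-symmetric of constant type in general.
Local forms of such metrics at generic points were studied by Kowalski \cite{Kowalski} and Kowalski--Sekizawa \cite{KS}.
We claim no novelty for the local form at points where $\alpha\ne0$, which is also covered by \cite{M2}.
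Our rigidity theorem is in the spirit of the Bernstein theorems for conformal geodesic foliations of space forms \cite{BW}.
Rigidity theorems for manifolds with $\kappa$-nullity, under constant scalar curvature or finite volume, are found in \cite{GG}.

\subsection{Summary of the results}
Put $c=K/2$, and let $S$ be the entire function with $S''+cS=0$, $S(0)=0$, $S'(0)=1$.
Put $\sigma(u)=-\ii S(\ii u)$ and $\chi=\beta-\ii\alpha$.
Given a Riemann surface $B$, a conformal metric $h$ and a real function $U$ with $\Delta_hU=-\sigma(2U)$, the \emph{basic model} is
\[
 g=|S(w+\ii U)|^2h+(\dd w+*\dd U)^2,\qquad \xi=\partial_w,
\]
on the part of $B\times\R_w$ where $S(w+\ii U)\ne0$.

Let $M$ be any connected three-dimensional proper trans-Sasakian $\eta$-Einstein manifold.
Our main result is Theorem~\ref{thm:main}.
The set $Z=\{\chi^2+c=0\}$ is empty or a closed one-dimensional submanifold made of orbits.
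Near a point of $Z$ the structure has an explicit normal form indexed by an integer $m\ge1$.
A canonical cover of $M\setminus Z$, trivial or infinite cyclic, is an open subset of a basic model over its own orbit space.

This orbit space need not be Hausdorff, and that cannot be avoided.
There are simply connected examples that admit no structure-preserving immersion into any model with Hausdorff base (Example~\ref{ex:nonhaus}).
Several other conclusions of \cite{M2} also fail.
Mixed rank and the orbit space $\C$ occur for every $K$, singular orbits occur for $K\le0$, and every noncompact orientable three-manifold carries a proper structure.
Corollary~\ref{cor:germs} identifies the germs that are missing from \cite{M2}.

Theorem~\ref{thm:criterion} characterizes geodesic completeness by an integral along paths in the base.
The condition of \cite{M2} turns out not to be necessary (Example~\ref{ex:strict}).

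Finally, let $\Vol(r)$ be the volume of a geodesic ball of radius $r$ with fixed center.
Theorem~\ref{thm:rigid} states that every complete proper example satisfies
\[
 \int_1^\infty\frac{r\dd r}{\log(e+\Vol(r))}<\infty .
\]
Thus the rigidity theorem of \cite{M1} holds for all complete manifolds with $\Vol(r)\le e^{Ar^2}$, and in particular when the scalar curvature is bounded below.
The volume condition and the corresponding curvature condition are optimal for every $K$ (Theorem~\ref{thm:sharp}).

\section{Preliminaries}
\subsection{Three-dimensional trans-Sasakian manifolds}
Manifolds are smooth, have no boundary, and are Hausdorff unless we say otherwise.
A three-dimensional ACM structure $(\varphi,\xi,\eta,g)$ is trans-Sasakian of type $(\alpha,\beta)$ if and only if
\[
 \nabla_X\xi=-\alpha\varphi X+\beta(X-\eta(X)\xi).
\]
It is $\eta$-Einstein if $\Ric$ is a combination of $g$ and $\eta\otimes\eta$ with smooth coefficients.
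Let $g^\perp=g-\eta^2$, and let $\nu$ be the area form of $\ker\eta$, oriented by $\varphi$.
A complex function $f$ is \textbf{CR} if $\dd f(\varphi X)=\ii\dd f(X)$ for all $X\in\ker\eta$.
We put
\[
 \chi=\beta-\ii\alpha,\qquad K=\Ric(\xi,\xi),\qquad c=K/2 .
\]
The function $\chi$ is the conjugate of the spin coefficient $\rho$ of \cite{M1,M2}.
We use the following facts from \cite{Olszak}, \cite{M1} and \cite[Section~2 and Lemma~3.2]{M2}.
\begin{enumerate}[label=(F\arabic*)]
\item An ACM structure is trans-Sasakian if and only if $\Lie_\xi\eta=0$ and $\Lie_\xi g^\perp$ is a multiple of $g^\perp$.
In that case $\Lie_\xi g^\perp=2\beta g^\perp$, $\Lie_\xi\varphi=0$ and $\dd\eta=-2\alpha\nu$.
\item On a trans-Sasakian manifold, $\xi\chi=-\chi^2-c$.
\item A trans-Sasakian structure is $\eta$-Einstein if and only if $\chi$ is CR.
\end{enumerate}

\subsection{Harmonicity}
The next lemma is a small extension of \cite[Lemma~3.2]{M2}, where $\alpha$ is shown to be harmonic.

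\begin{lemma}\label{lem:harm}
Let $M^3$ be a connected trans-Sasakian $\eta$-Einstein manifold with $\alpha\not\equiv0$.
Then $K$ is constant and $\Delta_g\chi=0$.
If $M$ is proper, so is every nonempty open subset.
\end{lemma}
\begin{proof}
For a CR function $f$ we have $*\dd f=(\xi f)\nu+\ii\eta\wedge\dd f$.
Since $\dd\nu=2\beta\eta\wedge\nu$ and $\dd\eta=-2\alpha\nu$, we obtain $\Delta_gf=\xi\xi f+2\chi\,\xi f$.
By (F2), $\Delta_g\chi=-\xi c$, which is real.
Hence $\alpha$ is harmonic, and $\{\alpha\ne0\}$ is dense by unique continuation \cite{Aronszajn}.

The flow preserves $\eta$ and $\varphi$, so $\xi\chi$ is CR.
Thus $c=-\xi\chi-\chi^2$ is a real CR function, that is, $\dd c=(\xi c)\eta$.
Applying $\dd$ and wedging with $\eta$ gives $\alpha\,\xi c=0$.
Therefore $c$ is constant and $\chi$ is harmonic.
The last assertion follows from unique continuation for $\alpha$ and $\beta$.
\end{proof}

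\section{$\eta$-Einstein metrics}
\subsection{Twist-free or expansion-free case}
These two cases are known \cite[Proposition~3.8]{M2}, and their local form does not depend on completeness.
If $\alpha\equiv0$, then locally $\eta=\dd t$, and the real CR function $\beta$ depends only on $t$.
By (F1), locally $g=\dd t^2+e^{2\Omega(t)}h$ with $\Omega'=\beta$.
If $\beta\equiv0$ and $\alpha\not\equiv0$, then (F2) gives $\alpha^2=c$, so $\alpha$ is constant and $\alpha^2g$ is Sasakian.
By Lemma~\ref{lem:harm}, every other connected structure is proper.

\subsection{Model spaces}
Fix $K=2c$, put $\kappa=\sqrt{|c|}$, and let $C=S'$, so that $C^2+cS^2=1$.
Explicitly,
\[
\begin{array}{c|ccc}
 &c>0&c=0&c<0\\ \hline
 S(\zeta)&\kappa^{-1}\sin\kappa\zeta&\zeta&\kappa^{-1}\sinh\kappa\zeta\\
 \sigma(u)&\kappa^{-1}\sinh\kappa u&u&\kappa^{-1}\sin\kappa u\\
 T&\pi/\kappa&0&\ii\pi/\kappa
\end{array}
\]
Here $T\Z$ is the zero set of $S$.
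For real $w,u$ we have $|S(w+\ii u)|^2=S(w)^2+\sigma(u)^2$.

\begin{definition}
Let $B$ be a Riemann surface with a smooth conformal metric $h$.
Let $U\in C^\infty(B,\R)$, and let $a,b$ be holomorphic functions without a common zero.
On $B\times\R_w$ put
\[
 \zeta=w+\ii U,\qquad J=a\,C(\zeta)+b\,S(\zeta),\qquad J'=\partial_wJ .
\]
Since $J''=-cJ$, the function $\Im(J'\bar J)$ does not depend on $w$.
The datum $\mathcal D=(B,h,U,a,b)$ is \textbf{admissible} if
\begin{equation}\label{eq:adm}
 \Delta_hU=2\Im(J'\bar J).
\end{equation}
The \textbf{model} $\N(\mathcal D)$ is the open set $\{J\ne0\}\subset B\times\R$ with
\begin{equation}\label{eq:model}
 \xi=\partial_w,\qquad \eta=\dd w+*\dd U,\qquad g=|J|^2h+\eta^2,
\end{equation}
and with $\varphi$ the horizontal lift of the complex structure of $B$.
Our convention is $*\dd x=\dd y$.
The model is \textbf{basic} if $(a,b)=(0,1)$.
In that case $J=S(\zeta)$, and \eqref{eq:adm} reads
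\begin{equation}\label{eq:basic}
 \Delta_hU=-\sigma(2U).
\end{equation}
\end{definition}

Where $\sigma(2U)\neq0$, equation \eqref{eq:basic} simply defines $h=-\Delta_0U\,|\dd z|^2/\sigma(2U)$, with $\Delta_0=\partial_x^2+\partial_y^2$.
The three families of \cite{M2} are models over $\D$ in which $J$ has no zero.
In the notation used there, they correspond to $J=e^{-\ii\kappa\zeta}-se^{\ii\kappa\zeta}$ with $U=-v/2\kappa$, to $J=\zeta$, and to $J=\cosh\kappa\zeta$ with the sign of $U$ reversed.

\begin{proposition}\label{prop:model}
The model $\N(\mathcal D)$ is trans-Sasakian and $\eta$-Einstein, with $\Ric(\xi,\xi)=K$.
If $K_h$ is the Gauss curvature of $h$, then
\begin{equation}\label{eq:formulas}
 \chi=\frac{J'}J,\qquad \chi^2+c=\frac{b^2+ca^2}{J^2},\qquad
 \Scal=2K+\frac{2K_h}{|J|^2}-2|\chi|^2 .
\end{equation}
\end{proposition}
\begin{proof}
By (F1) the structure is trans-Sasakian with $\beta=\Re(J'/J)$.
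Comparing $\dd\eta=\Delta_hU\,\mathrm{vol}_h$ with $\dd\eta=-2\alpha|J|^2\mathrm{vol}_h$, we see that \eqref{eq:adm} means $\alpha=-\Im(J'/J)$.
Thus $\chi=J'/J$, and the second formula follows from $C^2+cS^2=1$.

The form $\dd\zeta-\eta=\ii(\dd U+\ii*\dd U)$ has type $(1,0)$, so $\zeta$ is CR.
Hence $J$, $J'$ and $\chi$ are CR, and (F3) applies.
Since $\xi\chi=-\chi^2-c$, (F2) gives $\Ric(\xi,\xi)=2c$.

Let $\theta$ be a local $(1,0)$-form with $h=|\theta|^2$.
Write $\dd\theta=-\ii\varpi\wedge\theta$ with $\varpi$ real, so that $\dd\varpi=-K_h\mathrm{vol}_h$.
Then $\mu=J\theta$ satisfies $g^\perp=|\mu|^2$.
Since $J$ is CR, $\dd\mu=(\chi\eta-\ii\varpi)\wedge\mu$.
By the first structure equation, $\varpi$ is the connection form of $\ker\eta$ in the coframe $\mu$.
The second structure equation gives $-\dd\varpi=(k_\perp+|\chi|^2)\nu$, where $k_\perp$ is the sectional curvature of $\ker\eta$.
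Together with $\Scal=2K+2k_\perp$, this proves the last formula.
\end{proof}

\subsection{Proper case}
We first treat flows that have a Hausdorff orbit space.
This includes every flow box.

\begin{proposition}\label{prop:simple}
Let $M^3$ be a connected trans-Sasakian $\eta$-Einstein manifold with $\alpha\not\equiv0$.
Suppose that no orbit of $\xi$ is periodic, and that the orbits are the fibers of a submersion $\pi$ onto a noncompact surface $B$.
Then $M$ is isomorphic to an open subset of $\N(\mathcal D)$ for an admissible datum on $B$.
We may arrange that $\zeta$ vanishes at a given point.
\end{proposition}
\begin{proof}
A local section of $\pi$ defines a flow-time function on the union of the orbits that it meets.
Patching these functions by a partition of unity on $B$ gives $t\in C^\infty(M)$ with $\xi t=1$.
The map $(\pi,t)$ is an injective local diffeomorphism into $B\times\R$.
By (F1), $B$ inherits a complex structure, and $\eta=\dd t+\gamma$ with $\gamma\in\Omega^1(B)$.

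On a noncompact Riemann surface we can solve $\bar\partial F=\gamma^{0,1}$ \cite[\S25]{Forster}.
Put $U=\Im F$ and $w=t+\Re F$.
The real forms $\gamma$ and $\dd\Re F+*\dd U$ have the same $(0,1)$-part, so $\eta=\dd w+*\dd U$.
Hence $\zeta=w+\ii U$ is CR and $\xi\zeta=1$.
Adding a constant to $F$ makes $\zeta$ vanish at the given point.

Consider
\[
 a_0=C(\zeta)-\chi S(\zeta),\qquad b_0=cS(\zeta)+\chi C(\zeta).
\]
These functions are CR and satisfy
\begin{equation}\label{eq:ab}
 a_0C(\zeta)+b_0S(\zeta)=1,\qquad -ca_0S(\zeta)+b_0C(\zeta)=\chi .
\end{equation}
By (F2), $\xi a_0=-\chi a_0$ and $\xi b_0=-\chi b_0$.
Thus $[a_0:b_0]$ is constant along orbits and defines a holomorphic map $B\to\C P^1$.
By the Weierstrass theorem \cite[\S26]{Forster}, this map equals $[a:b]$ for holomorphic functions $a,b$ without a common zero.

Define $J$ by $a,b$.
By \eqref{eq:ab}, $J\ne0$ and $J'/J=\chi$ on $M$.
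In particular $\xi\log|J|^2=2\beta$, so $h=g^\perp/|J|^2$ descends to $B$.
Finally, $\dd\eta=-2\alpha\nu$ is equation \eqref{eq:adm}.
\end{proof}

The function $C/S$ satisfies $(C/S)'=-(C/S)^2-c=-1/S^2$.
It is a covering map
\begin{equation}\label{eq:cover}
 \C\setminus T\Z\longrightarrow\{\chi\in\C:\chi^2+c\ne0\}
\end{equation}
with deck group $T\Z$.
The definition of a basic model makes sense without change when $B$ is not Hausdorff.

\begin{theorem}\label{thm:main}
Let $M^3$ be a connected proper trans-Sasakian $\eta$-Einstein manifold, and put $Z=\{\chi^2+c=0\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $p\in Z$ and $\chi_*=\chi(p)$.
There is a unique integer $m\ge1$ such that a neighborhood of $p$ is isomorphic to a neighborhood of $(0,0)$ in a model over a disk with
\begin{equation}\label{eq:singular}
 J=e^{\chi_*\zeta}+z^mS(\zeta),\qquad U(0)=0,
\end{equation}
and $p$ corresponds to $(0,0)$.
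Consequently $Z$ is empty or a closed one-dimensional submanifold made of orbits, and $M\setminus Z$ is connected.
\item Let $\widehat M$ be a component of $\{(p,\zeta)\in(M\setminus Z)\times\C: C(\zeta)=\chi(p)S(\zeta)\}$.
It is a trivial or infinite cyclic cover of $M\setminus Z$, and it is trivial if $K=0$.
Its orbit space $B$ is a possibly non-Hausdorff Riemann surface.
The function $U=\Im\zeta$ and the tensor $h=|\chi^2+c|\,g^\perp$ descend to $B$ and satisfy \eqref{eq:basic}.
If $\pi:\widehat M\to B$ is the projection, then $(\pi,\Re\zeta)$ is an isomorphism of $\widehat M$ onto an open subset of the basic model of $(B,h,U)$.
\item Conversely, every connected Hausdorff open subset of a basic model on which $\sigma(2U)\not\equiv0$ is proper trans-Sasakian $\eta$-Einstein.
For every $K$, every $\chi_*$ with $\chi_*^2=-c$, and every $m\ge1$, there is a proper model of the form \eqref{eq:singular}.
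\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Proposition~\ref{prop:simple} to a flow box around $p$, with $\zeta(p)=0$.
Then $a=J\ne0$ at $p$.
After shrinking the base, we replace $(a,b,h)$ by $(1,b/a,|a|^2h)$.
Now $b=\chi_*$ at $p$, and
\[
 J=e^{\chi_*\zeta}+(b-\chi_*)S(\zeta),
\]
because $e^{\chi_*\zeta}=C(\zeta)+\chi_*S(\zeta)$.
If $b\equiv\chi_*$, then $\chi$ equals the real or purely imaginary constant $\chi_*$ on an open set, contrary to Lemma~\ref{lem:harm}.
Hence $b-\chi_*=z^m$ in a suitable holomorphic coordinate, which is \eqref{eq:singular}.
We then have
\begin{equation}\label{eq:winding}
 \chi-\chi_*=z^me^{-\chi_*\zeta}/J .
\end{equation}
Thus $Z=\{z=0\}$ near $p$.
The integer $m$ is the winding number of $\chi-\chi_*$ around this orbit, so it is unique.
A closed submanifold of codimension two does not disconnect $M$.

(ii) The set in the statement is the pullback of the covering \eqref{eq:cover} by $\chi$.
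This proves the assertion about the cover.
Locally $\zeta$ is a holomorphic function of $\chi$, so it is CR, and (F2) gives $\xi\zeta=1$.
Put $w=\Re\zeta$.
Then $\xi w=1$ and $\xi U=0$.

Since $w$ increases strictly along orbits, an orbit meets a level set of $w$ at most once.
The map $\pi$ is open, so it sends small disks in the level sets homeomorphically onto open subsets of $B$.
The transition map between disks at levels $t$ and $t'$ is the flow for time $t'-t$, on its open domain of definition.
By (F1) it preserves the transverse complex structure.
Hence these disks form a holomorphic atlas of $B$.
The map $(\pi,w)$ is an injective local diffeomorphism, and $S(\zeta)\neq0$ on its image.

Because $\zeta$ is CR, the horizontal form $(\dd w-\eta)+\ii\dd U$ has type $(1,0)$.
This means $\eta=\dd w+*\dd U$.
We have $h=g^\perp/|S(\zeta)|^2$ and $\xi\log|S(\zeta)|^2=2\Re\chi$, so $h$ is invariant under the flow.
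Thus $g$ has the form \eqref{eq:model} with $J=S(\zeta)$, and $\dd\eta=-2\alpha\nu$ gives \eqref{eq:basic}.

(iii) On a basic model, Proposition~\ref{prop:model} gives $\alpha=\sigma(2U)/(2|J|^2)$ and $\chi^2+c\ne0$.
Thus $\alpha\not\equiv0$.
If $\beta\equiv0$, then (F2) gives $\chi^2=-c$, a contradiction.
Hence the structure is proper.

For \eqref{eq:singular}, take $h=|\dd z|^2$.
The right-hand side of \eqref{eq:adm} is real-analytic in $(x,y,U)$.
The Cauchy--Kovalevskaya theorem gives a solution near $0$ with zero Cauchy data on $y=0$.
By \eqref{eq:winding}, the values of $\chi$ cover a neighborhood of $\chi_*$, so $\alpha\beta\not\equiv0$.
\end{proof}

We now compare this with the case of complete $\xi$.
Let $E_c=\R$ if $c\ge0$, and let $E_c=\R\setminus(-\kappa,\kappa)$ if $c<0$.

\begin{corollary}\label{cor:germs}
A point $p$ of a connected proper $\eta$-Einstein manifold has a neighborhood isomorphic to an open subset of a proper $\eta$-Einstein manifold with complete $\xi$ if and only if $\chi(p)\notin E_c$.
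For every $K$, every value in $E_c$ occurs as $\chi(p)$ in some proper example.
\end{corollary}
\begin{proof}
If $\xi$ is complete and $\alpha\not\equiv0$, then $\chi$ omits $E_c$ by \cite[Proposition~3.5]{M2}.
Conversely, let $\chi(p)\notin E_c$, and apply Proposition~\ref{prop:simple} to a flow box on which $\chi$ omits $E_c$.
On each line $\{z\}\times\R$, either $\Im(J'\bar J)\ne0$, or $c<0$ and $J$ is a multiple of $\cosh\kappa(w-w_0)$ with $w_0$ real.
In both cases $J$ has no zero, so $\xi$ is complete on the model.
The values in $E_c$ with $\chi^2=-c$ occur by Theorem~\ref{thm:main}(iii).
The others occur in the next example, on the plane $x=0$.
\end{proof}

\begin{example}\label{ex:plane}
Let $B=\C$ and $h=|\dd z|^2$.
Let $U=U(x)$ solve $U''=-\sigma(2U)$ with $U(0)=0$ and with $U'(0)\ne0$ small.
This solution is periodic and changes sign, and $\chi=C(w)/S(w)$ on $x=0$.
In the basic model, take the part $0<w<\pi/\kappa$ if $c>0$ and the part $w>0$ if $c\le0$.
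It is a proper example on $\R^3$ whose orbit space is $\C$ and on which $\alpha$ changes sign.
\end{example}

\begin{corollary}
For every $K$, a connected three-manifold carries a proper trans-Sasakian $\eta$-Einstein structure with $\Ric(\xi,\xi)=K$ if and only if it is orientable and noncompact.
\end{corollary}
\begin{proof}
An ACM manifold is orientable, and the compact case is excluded by \cite{M1}.
A connected noncompact orientable three-manifold immerses in $\R^3$ \cite{Whitehead}.
Pull back Example~\ref{ex:plane} and use Lemma~\ref{lem:harm}.
\end{proof}

One might hope that a simply connected example always immerses in a model with Hausdorff base.
This is false for every $K$.

\begin{example}\label{ex:nonhaus}
Let $f(x)$ be smooth, zero for $x\le0$ and positive for $x>0$.
On $\D$ put $U_0=\varepsilon(2-|z|^2)$ and $U_1=U_0+\varepsilon^2f(x)$.
For small $\varepsilon>0$ both functions are small and positive, and $\Delta_0U_j<0$.
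So each of them defines a basic model on $\D\times\R$.
The two models agree over $\D_-=\D\cap\{x<0\}$.
Put
\[
 M=\bigl(\D\times(0,1)\bigr)\cup\bigl(\D_-\times(0,3)\bigr)\cup\bigl(\D\times(2,3)\bigr),
\]
and use $U_0$ where $w<2$ and $U_1$ where $w>1$.
Then $M$ is simply connected and proper, and $Z=\varnothing$.

Suppose that there is a structure-preserving immersion of $M$ into a model with Hausdorff base $B$.
The parts $\D\times(0,1)$ and $\D\times(2,3)$ give holomorphic maps $\psi_0,\psi_1:\D\to B$.
They agree on $\D_-$, hence on $\D$.
On any model, the function
\[
 \frac{2\alpha}{|\chi^2+c|}=-\frac{2\Im(J'\bar J)}{|b^2+ca^2|}
\]
depends only on the base point, and on a basic model it equals $\sigma(2U)$.
Therefore $\sigma(2U_0)=\sigma(2U_1)$ on $\D$, which is false for $x>0$.
\end{example}

\section{Structure-preserving isomorphisms}
The next proposition decides when two data give the same structure.
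It is a local version of \cite[Propositions~4.3 and~4.4]{M2}, valid for all models.

\begin{proposition}\label{prop:iso}
Consider two models with the same $K$.
A local diffeomorphism $F$ from an open subset of $\N(\mathcal D_1)$ to $\N(\mathcal D_2)$ preserves the structure if and only if it has the local form
\begin{gather*}
 F(z,w)=(\psi(z),w+\Re f(z)),\\
 U_2\circ\psi=U_1+\Im f,\qquad J_2\circ F=kJ_1,\qquad h_1=|k|^2\psi^*h_2,
\end{gather*}
where $\psi$, $f$ and $k$ are holomorphic, and $\psi'$ and $k$ have no zeros.
If both models are basic, then $f\in T\Z$, $k=\pm1$, and $\psi$ is a local isometry.
\end{proposition}
\begin{proof}
Let $F$ preserve the structure.
It preserves $\xi$ and $\varphi$, so locally it covers a biholomorphism $\psi$.
The functions $f=\zeta_2\circ F-\zeta_1$ and $k=(J_2\circ F)/J_1$ are CR.
They are constant along orbits, because $\xi\zeta_j=1$ and $\xi J_j=\chi J_j$.
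Hence they are holomorphic in $z$.
Comparing the horizontal metrics gives the last relation.

Conversely, the relations give $F^*\eta_2=\eta_1+\dd\Re f+*\dd\Im f=\eta_1$ and $F^*g_2^\perp=g_1^\perp$.
For basic models, preservation of $\chi$ means $(C/S)(\zeta+f)=(C/S)(\zeta)$.
Thus $f\in T\Z$ by \eqref{eq:cover}, and $k=\pm1$.
\end{proof}

\section{Geodesically complete manifolds}
\subsection{A necessary and sufficient condition}
If $g$ is complete, then so is the unit field $\xi$.
By \cite{M1} and \cite[Theorem~3.15]{M2}, the universal cover of a complete proper example is then a model in which $J$ has no zero, possibly after reversing $\xi$.
It therefore suffices to decide which proper models $\N(\mathcal D)=B\times\R$ are complete.

Let $B^\circ=\{b^2+ca^2\ne0\}$.
This is the complement of a discrete set, and it equals $B$ if $c\le0$, by Corollary~\ref{cor:germs}.
Locally on $B^\circ$ we can write $(a,b)=(kS(f),kC(f))$ with holomorphic $f,k$.
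The pair $(f,k)$ is determined up to $(f+nT,(-1)^nk)$ with $n\in\Z$, and $J=kS(\zeta+f)$.
Put $\hat w=w+\Re f$, $\hat U=U+\Im f$ and $\hat h=|k|^2h$.
Then
\begin{equation}\label{eq:hat}
 g=\bigl(S(\hat w)^2+\sigma(\hat U)^2\bigr)\hat h+(\dd\hat w+*\dd\hat U)^2 .
\end{equation}
The objects $\hat h$, $\dd\hat U$ and $|\sigma(\hat U)|$ are single-valued on $B^\circ$, and $|\sigma(\hat U)|>0$.
For a basic model, $\hat h=h$ and $\hat U=U$.
A path is \emph{divergent} if it eventually leaves every compact set.

\begin{theorem}\label{thm:criterion}
A proper model $\N(\mathcal D)=B\times\R$ is geodesically complete if and only if the following holds.
For every piecewise smooth path $\gamma:[0,\ell)\to B^\circ$, $0<\ell\le\infty$, that is parametrized by $\hat h$-arclength and divergent in $B$,
\begin{equation}\label{eq:criterion}
 \int_0^\ell|\sigma(\hat U(\gamma(s)))|\dd s+\iint_{|s-s'|\le1}\bigl|S\bigl(V(s)-V(s')\bigr)\bigr|\dd s\dd s'=\infty,
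\end{equation}
where $V(s)=\int_{\gamma|_{[0,s]}}*\dd\hat U$.
\end{theorem}
\begin{proof}
The metric $g$ is incomplete if and only if there is a divergent path of finite length.
The tensor $g^\perp$ is bounded below by a continuous metric on $B$.
This follows from periodicity in $w$ if $c>0$, and from \eqref{eq:hat} if $c\le0$.

Suppose that a path has finite length and that its projection is not divergent.
Then the projection is Cauchy and has an accumulation point, so it converges in $B$ with finite length.
Since $\dd w=\eta-*\dd U$, the coordinate $w$ also converges.
Thus a path of finite length is divergent if and only if its projection is divergent.

By a small perturbation, we may assume that such a path lies over $B^\circ$ and is nowhere tangent to $\xi$.
Indeed, both excluded conditions have codimension two.
Parametrize its projection $\gamma$ by $\hat h$-arclength, and continue a branch of $f$ along $\gamma$.
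The lifts of $\gamma$ then correspond to the functions $t(s)=\hat w(s)+V(s)$.
By \eqref{eq:hat}, the length of a lift is within a factor $\sqrt3$ of
\[
 \int_0^\ell\bigl(|\sigma(\hat U)|+|S(t-V)|+|t'|\bigr)\dd s .
\]
By Lemma~\ref{lem:bv}, this is finite for some $t$ if and only if the left-hand side of \eqref{eq:criterion} is finite.
\end{proof}

The metric $\sigma(\hat U)^2\hat h$ is the minimum of $g^\perp$ over $w$, which is the metric $b_K|\dd z|^2$ of \cite[Proposition~A.1]{M2}.
The sufficient condition given there therefore asks that the first term of \eqref{eq:criterion} alone be infinite.
The second term cannot be dropped.

\begin{example}\label{ex:strict}
Let $K=0$, and let $B$ be the strip $|y|<\pi/2$.
Put
\[
 L=4-\log\cos y,\qquad P=\frac1{L\cos y},\qquad Q=\frac1{400+x^2},\qquad U=2+y+\frac{Q^2}L .
\]
We have $-(1/L)''=P^2(1-2\sin^2y/L)\in[P^2/2,P^2]$, $1/L\le4P^2$ and $|(Q^2)''|\le Q^2/20$.
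Hence
\[
 \tfrac3{10}P^2Q^2\le-\Delta_0U\le\tfrac65P^2Q^2 .
\]
Also $U$ lies between two positive constants.
So $U$ defines a basic model, and $h$ is comparable to $P^2Q^2|\dd z|^2$.
The real axis has finite length for $U^2h$, so the condition of \cite{M2} fails.

The Euclidean norm of $\dd(Q^2/L)$ is $O(PQ^2)$, so its $h$-norm is bounded.
Along any path we thus have $V(s)=x(0)-x(s)+O(s)$.
Suppose that the left-hand side of \eqref{eq:criterion} is finite.
The first term gives $\ell<\infty$, and Fubini's theorem applied to the second gives $\int_0^\ell|V|\dd s<\infty$.
So the path has finite length for $(1+|x|)^2P^2Q^2|\dd z|^2$.
This metric is complete, since $P\ge1/4$, $P$ is not integrable at $\pm\pi/2$, and $|x|Q$ is not integrable at $\pm\infty$.
Hence the path is not divergent, and $g$ is complete.
\end{example}

\subsection{Rigidity and its optimality}
Fix a base point, let $d$ be the distance from it, and let $\Vol(r)$ be the volume of $\{d<r\}$.

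\begin{theorem}\label{thm:rigid}
Let $M^3$ be a connected, geodesically complete trans-Sasakian $\eta$-Einstein manifold with
\begin{equation}\label{eq:vol}
 \int_1^\infty\frac{r\dd r}{\log(e+\Vol(r))}=\infty .
\end{equation}
Then $M$ is $\beta$-Kenmotsu or homothetic to a Sasakian manifold.
\end{theorem}
\begin{proof}
We may assume $\alpha\not\equiv0$, so that Lemma~\ref{lem:harm} applies.
Choose $\chi_*$ with $\chi_*^2=-c$.
For $\lambda\in\C$ put $P=|\chi-\lambda|^2$ and $R=\max\{|\lambda-\chi_*|,|\lambda+\chi_*|\}$.
Since $\chi$ is harmonic,
\[
 \Delta_gP=2|\nabla\chi|^2\ge2|\xi\chi|^2=2|\chi-\chi_*|^2|\chi+\chi_*|^2 .
\]
Let $R_1>R$.
Where $P>R_1^2$ we have $|\chi\mp\chi_*|\ge(1-R/R_1)\sqrt P$.
There $\Delta_gP\ge\varepsilon P^2$, with $\varepsilon=2(1-R/R_1)^4$.
Thus $u=\varepsilon(P-R_1^2)$ satisfies $\Delta_gu\ge u^2$ on $\{u>0\}$, and Lemma~\ref{lem:liouville} gives $u\le0$.
Letting $R_1\to R$, we get $|\chi-\lambda|\le R$.

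So $\chi(M)$ lies in every closed disk containing $\pm\chi_*$, and hence in the segment $[-\chi_*,\chi_*]$.
If $c\le0$, this segment is real, contrary to $\alpha\not\equiv0$.
If $c>0$, it is purely imaginary, so $\beta\equiv0$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $K\in\R$, and let $G:[0,\infty)\to(0,\infty)$ be nondecreasing.
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\int_0^\infty\dd r/G(r)<\infty$.
\item There is a complete proper trans-Sasakian $\eta$-Einstein three-manifold with $\Ric(\xi,\xi)=K$ and $\Scal\ge-G(d)^2$ outside a compact set.
\item There is a complete proper trans-Sasakian $\eta$-Einstein three-manifold with $\Ric(\xi,\xi)=K$ and $\log\Vol(r)\le rG(r)$ for all large $r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:rigid} shows that (c) implies (a).

Assume (b).
The eigenvalues of $\Ric$ are $K$ and $(\Scal-K)/2$.
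For some constant $A\ge1$, we therefore have $\Ric\ge-2(G(r)+A)^2g$ on $\{d<r\}$.
Bishop's volume comparison gives
\begin{equation}\label{eq:bishop}
 \log\Vol(r)\le3r(G(r)+A)\qquad\text{for large }r.
\end{equation}
So (c) holds for $3(G+A)$.
This function is at most a constant multiple of $G$, and (a) follows.

It remains to show that (a) implies (b).
Indeed, (a) forces $G\to\infty$, so (b) for $G/6$ and \eqref{eq:bishop} then give (c).

\medskip
\noindent\textbf{The surface.}
Choose $u_0>0$ such that $u/2\le\sigma(u)\le2u$ for $0\le u\le4u_0$, and put $\delta=u_0/2$.
Let $\psi\ge0$ be smooth, supported in $[0,1]$, with integral $1$.
For $r\geq1$ put
\[
 q_0(r)=\frac4\delta\int_0^1\frac{\psi(s)\dd s}{G(\delta(r-s))}\ \ge\ \frac4{\delta\,G(\delta r)} .
\]
This function is smooth and integrable, and $q_0,q_0',q_0''\to0$ as $r\to\infty$.
Choose a smooth $q>0$ on $(0,\infty)$ with $q=r/2$ near $0$, $q=q_0$ for large $r$, and $\int_0^\infty q\dd r<1/8$.

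Let $\mathcal A$ solve $\mathcal A'=\mathcal A/q$ with $\mathcal A=r^2/2$ near $0$, and put $j=\mathcal A'$.
Then $h=\dd r^2+j(r)^2\dd\vartheta^2$ is a smooth complete metric on $B=\R^2$, and $\int_0^rj=qj$.
For large $r$,
\begin{equation}\label{eq:Kh}
 -K_h=\frac{j''}j=\frac{(1-q')(1-2q')-qq''}{q^2}\le\frac2{q^2}\le\frac{\delta^2}8G(\delta r)^2 .
\end{equation}

\medskip
\noindent\textbf{The potential.}
Let $U$ be the smooth radial solution of \eqref{eq:basic} with $U(0)=2u_0$.
As long as $u_0\le U\le2u_0$, we have
\[
 0\le-U'=\frac1j\int_0^rj\,\sigma(2U)\le8u_0q .
\]
Since $\int q<1/8$, the solution exists for all $r$ and stays in $(u_0,2u_0]$.

\medskip
\noindent\textbf{The model.}
The basic model of $(B,h,U)$ is proper by Theorem~\ref{thm:main}(iii), and $|J|\ge\sigma(U)\ge\delta$.
It is complete by Theorem~\ref{thm:criterion}, and $d\ge\delta r$ for a base point over the origin.
By \eqref{eq:formulas}, $|\chi|^2\le\delta^{-2}+|c|$.
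Combining \eqref{eq:formulas} and \eqref{eq:Kh}, we find a constant $A$ such that
\[
 \Scal\ge-A-\tfrac14G(\delta r)^2\ge-A-\tfrac14G(d)^2 .
\]
Since $G\to\infty$, this proves (b).
\end{proof}

For example, no complete proper example has $\Scal\ge-A(1+d\log(2+d))^2$.
For every $K$ and every $\varepsilon>0$, there is one with $\Scal\ge-d^2(\log d)^{2+\varepsilon}$ at infinity.

\section{Conclusions and discussions}
A single formula, \eqref{eq:model} together with \eqref{eq:adm}, describes every proper trans-Sasakian $\eta$-Einstein three-manifold near each of its points, for all signs of $K$.
Completeness of $\xi$ amounts to the absence of zeros of $J$.
The global description in Theorem~\ref{thm:main} has two parts: a canonical embedding of a cyclic cover of $M\setminus Z$, and normal forms along $Z$.
It does not place all of $M$ in one model, and Example~\ref{ex:nonhaus} shows that a model with Hausdorff base cannot do so in general.

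Among complete manifolds, the boundary between the rigidity of \cite{M1} and the flexibility of \cite{M2} is the growth condition \eqref{eq:vol}.
In particular, all the complete families of \cite[Proposition~A.2]{M2} have scalar curvature unbounded below.

\appendix
\section{Two analytic lemmas}
For $c=0$, the first lemma is a form of the familiar description of $L^1+BV$ by the $L^1$ modulus of continuity.

\begin{lemma}\label{lem:bv}
Let $V:[0,\ell)\to\R$ be continuous, with $0<\ell\le\infty$.
There is a piecewise $C^1$ function $t$ with $\int_0^\ell(|S(t-V)|+|t'|)\dd s<\infty$ if and only if
\[
 I=\iint_{|s-s'|\le1}|S(V(s)-V(s'))|\dd s\dd s'<\infty .
\]
\end{lemma}
\begin{proof}
For real $x,y$, the addition formula and $|C|\le1+\kappa|S|$ give
\begin{equation}\label{eq:add}
 |S(x+y)|\le|S(x)|+|S(y)|+2\kappa|S(x)||S(y)| .
\end{equation}
Suppose that $t$ exists.
Then $t$ is bounded and $n=|S(t-V)|$ is integrable.
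Applying \eqref{eq:add} twice, we get a constant $A$ with
\[
 |S(V(s)-V(s'))|\le A\bigl(|t(s)-t(s')|+n(s)+n(s')+n(s)n(s')\bigr).
\]
The integral of $|t(s)-t(s')|$ over $|s-s'|\le1$ is at most $\int|t'|$.
Hence $I<\infty$.

Conversely, let $I<\infty$.
If $\ell<\infty$, Fubini's theorem gives $s'$ such that $|S(V(s)-V(s'))|$ is integrable near $s=\ell$, and we take $t\equiv V(s')$.

Let $\ell=\infty$, and put $I_n=[n/2,n/2+1]$ for $n\ge0$.
Let $e_n$ be the integral of $|S(V(s)-V(s'))|$ over $I_n\times I_n$, so that $\sum e_n\le2I$.
Choose $t_n\in V(I_n)$ with $\int_{I_n}|S(V-t_n)|\dd s\le e_n$.
At some point of $I_n\cap I_{n+1}$,
\[
 |S(V-t_n)|+|S(V-t_{n+1})|\le2(e_n+e_{n+1}).
\]
By \eqref{eq:add}, $\sum|S(t_{n+1}-t_n)|<\infty$.
If $c>0$, shift the $t_n$ by multiples of the period $\pi/\kappa$ of $|S|$ so that $|t_{n+1}-t_n|\le\pi/2\kappa$.
In all cases $|t_{n+1}-t_n|\le\frac\pi2|S(t_{n+1}-t_n)|$, so $\sum|t_{n+1}-t_n|<\infty$.

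Let $t$ be piecewise linear with $t(n/2)=t_n$.
On $[n/2,(n+1)/2]$, inequality \eqref{eq:add} gives $|S(t-V)|\le A(|t_{n+1}-t_n|+|S(V-t_n)|)$, with $A$ independent of $n$.
Summing over $n$ completes the proof.
\end{proof}

The second lemma is a Liouville theorem of Keller--Osserman type.
Results of this kind under a quadratic bound for $\log\Vol(r)$ are due to Pigola--Rigoli--Setti \cite{PRS}.
To reach \eqref{eq:vol}, we compare $u$ with $1/t$ and apply Grigor'yan's uniqueness argument for the heat equation \cite{Grigoryan}.

\begin{lemma}\label{lem:liouville}
Let $M$ be a connected complete Riemannian manifold satisfying \eqref{eq:vol}.
If $u\in C^\infty(M)$ and $\Delta u\ge u^2$ on $\{u>0\}$, then $u\le0$.
\end{lemma}
\begin{proof}
Write $B_R=\{d<R\}$.
Let $f$ be a Lipschitz cutoff equal to $1$ on $B_R$ and to $0$ outside $B_{2R}$, with $|\nabla f|\le1/R$.
Multiplying the inequality by $f^6u_+$ and integrating by parts gives
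\[
 \int f^6u_+^3\le9\int f^4u_+^2|\nabla f|^2\le\frac9{R^2}\Bigl(\int f^6u_+^3\Bigr)^{2/3}\Vol(2R)^{1/3}.
\]
By H\"older's inequality,
\begin{equation}\label{eq:L2}
 \int_{B_R}u_+^2\le81R^{-4}\Vol(2R).
\end{equation}

Put $W=(u-1/t)_+$ for $t>0$, and $W=0$ at $t=0$.
On a compact set, $W$ vanishes for small $t$.
Where $W>0$ we have $W_t=t^{-2}\le u^2\le\Delta u$.
Let $E(R,t)=\int_{B_R}W^2$.

Take $0\le t_0<t_1$ such that $\tau=t_1-t_0$ is at most
\[
 \tau(R)=\frac{R^2}{8\log(e+\Vol(6R))}.
\]
The function $\psi=-(d-R)_+^2/(4(t_1+\tau-t))$ satisfies $\psi_t+|\nabla\psi|^2\le0$ almost everywhere for $t\in[t_0,t_1]$.
Now let $f$ be a cutoff equal to $1$ on $B_{2R}$ and to $0$ outside $B_{3R}$, with $|\nabla f|\le1/R$.
Integration by parts and Young's inequality give
\begin{align*}
 \frac{\dd}{\dd t}\int W^2f^2e^\psi
 &\le\int\bigl(W^2f^2(\psi_t+|\nabla\psi|^2)+4W^2|\nabla f|^2\bigr)e^\psi\\
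 &\le4R^{-2}e^{-R^2/8\tau}\int_{B_{3R}}u_+^2\ \le\ 4R^{-6}.
\end{align*}
The last step uses \eqref{eq:L2} and $\tau\le\tau(R)$.
Since $\tau\le R^2/8$, we obtain
\[
 E(R,t_1)\le E(3R,t_0)+\tfrac12R^{-4}.
\]

By \eqref{eq:vol} and the monotonicity of $\Vol$, we have $\sum_n\tau(3^nR)=\infty$.
Starting from any $t>0$, finitely many steps with radii $R,3R,9R,\dots$ therefore reach time $0$, where $E$ vanishes.
Hence $E(R,t)\le R^{-4}$.
Letting $R\to\infty$ gives $u\le1/t$ for every $t>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aronszajn} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, J. Math. Pures Appl. 36 (1957), 235--249.
\bibitem{BW} P. Baird and J. C. Wood, \emph{Harmonic Morphisms between Riemannian Manifolds}, Oxford University Press, 2003.
\bibitem{Forster} O. Forster, \emph{Lectures on Riemann Surfaces}, Graduate Texts in Mathematics 81, Springer, 1981.
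\bibitem{GG} C. Gorodski and F. Guimar\~aes, The $\kappa$-nullity of Riemannian manifolds and their splitting tensors, arXiv:2204.04551.
\bibitem{Grigoryan} A. Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds, Bull. Amer. Math. Soc. 36 (1999), 135--249.
\bibitem{Kowalski} O. Kowalski, An explicit classification of 3-dimensional Riemannian spaces satisfying $R(X,Y)\cdot R=0$, Czechoslovak Math. J. 46 (1996), 427--474.
\bibitem{KS} O. Kowalski and M. Sekizawa, Pseudo-symmetric spaces of constant type in dimension three---elliptic spaces, Rend. Mat. Appl. 17 (1997), 477--512.
\bibitem{M1} S. Matsuno, Three-dimensional almost contact metric manifolds revisited via the Newman--Penrose formalism, arXiv:2512.22444.
\bibitem{M2} S. Matsuno, Three-dimensional noncompact trans-Sasakian $\eta$-Einstein manifolds, arXiv:2610.39971.
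\bibitem{M3} S. Matsuno, Rarita-Schwinger fields and trans-Sasakian $\eta$-Einstein geometry in three dimensions, arXiv:2611.40536.
\bibitem{Olszak} Z. Olszak, Normal almost contact metric manifolds of dimension three, Ann. Polon. Math. 47 (1986), 41--50.
\bibitem{Oubina} J. A. Oubi\~na, New classes of almost contact metric structures, Publ. Math. Debrecen 32 (1985), 187--193.
\bibitem{PRS} S. Pigola, M. Rigoli and A. G. Setti, Volume growth, ``a priori'' estimates, and geometric applications, Geom. Funct. Anal. 13 (2003), 1302--1328.
\bibitem{Whitehead} J. H. C. Whitehead, The immersion of an open 3-manifold in Euclidean 3-space, Proc. London Math. Soc. (3) 11 (1961), 81--90.
\end{thebibliography}

\end{document}
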